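\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\title[Symmetry through the heights of level sets]
{Symmetry in the half-space for a semilinear fractional equation
through the heights of level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Barrios, Del Pezzo,
Garc\'{\i}a-Meli\'an and Quaas on bounded positive solutions of
$(-\Delta)^su=f(u)$ in a half-space, with zero exterior data and $f$ locally
Lipschitz: the classification in dimension one, and the one-dimensional
symmetry when $f(\sup u)=0$. Symmetry, monotonicity and uniqueness all follow
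from one comparison between the lowest and the highest points of the level
sets. The proof also covers a borderline case, $f(0)<0=\int_0^{\sup u}f$,
which does occur and in which the original statements need a correction.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the nonlocal Dirichlet problem
\begin{equation}\label{PN}\tag{$P_N$}
\begin{cases}
(-\Delta)^s u=f(u) & \text{in }\R^N_+=\{x\in\R^N:\ x_N>0\},\\
u=0 & \text{in }\R^N\setminus\R^N_+,
\end{cases}
\end{equation}
where $N\ge1$, $0<s<1$ and $f$ is locally Lipschitz. The operator is
\[
(-\Delta)^su(x)=\mathrm{p.v.}\int_{\R^N}(u(x)-u(y))K(x-y)\,dy,
\qquad K(z)=c(N,s)|z|^{-N-2s},
\]
normalized to have symbol $|\xi|^{2s}$. By a \emph{solution} we always mean a
bounded classical solution, continuous in $\R^N$. It is \emph{positive} if it
is positive in $\R^N_+$.

The model for our results is the local case $s=1$. There Berestycki,
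Caffarelli and Nirenberg \cite{BCN} showed that a positive solution with
$f(\sup u)\le0$ depends only on $x_N$; see also the earlier work of Cl\'ement
and Sweers \cite{CS}. Two recent preprints \cite{HZZ,QWW} remove the sign
condition.

For $0<s<1$, monotonicity in $x_N$ is proved in \cite{BDGQ1,BGQ,CGW}. Symmetry
was obtained in \cite{DSV} for monostable nonlinearities which do not increase
near their positive zero, and in \cite{BGWW} for nondegenerate bistable ones.
The fractional version of the theorem in \cite{BCN}, for an arbitrary locally
Lipschitz $f$, is due to Barrios, Del Pezzo, Garc\'{\i}a-Meli\'an and Quaas
\cite{BDGQ}, who derive it from a classification in dimension one. We know of
no other proof in this generality. Our purpose is to give a much shorter one
of both results.

We start with the one-dimensional problem $(P_1)$. Let $F(t)=\int_0^tf$. The
condition used in \cite{BDGQ} is
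\begin{equation}\label{F}\tag{F}
F(t)<F(\rho)\quad\text{for all }t\in[0,\rho).
\end{equation}
The exact condition turns out to be slightly weaker:
\begin{equation}\label{Fs}\tag{F$^*$}
F(t)<F(\rho)\ \text{ for all }t\in(0,\rho),\quad\text{and}\quad
F(\rho)>0\ \text{ or }\ f(0)<0.
\end{equation}
The two differ only when $f(0)<0=F(\rho)$, which we call the \emph{borderline
case}.

\begin{theorem}\label{T1}
Let $f$ be locally Lipschitz and $\rho>0$. Problem $(P_1)$ has a positive
solution with supremum $\rho$ if and only if $f(\rho)=0$ and \eqref{Fs} holds.
This solution, denoted by $u_\rho$, is unique and strictly increasing in
$(0,\infty)$, and
\begin{equation}\label{ell}
\ell_0:=\lim_{x\to0^+}\frac{u_\rho(x)}{x^s}=\frac{\sqrt{2F(\rho)}}{\Gamma(1+s)}.
\end{equation}
\end{theorem}

In higher dimensions we have the following.

\begin{theorem}\label{T2}
Let $f$ be locally Lipschitz and let $u$ be a positive solution of \eqref{PN}
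whose supremum $\rho$ satisfies $f(\rho)=0$. Then \eqref{Fs} holds and
$u(x)=u_\rho(x_N)$ in $\R^N$.
\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{BDGQ} (arXiv version of April 2017),
with one difference. It is asserted there that \eqref{F} is necessary, and
this is false in the borderline case. For $f(t)=(1-t)(3t-1)$ we have
$F(t)=-t(1-t)^2$, so Theorem \ref{T1} gives a positive solution with $\rho=1$
although $F(\rho)=F(0)$. Its analogue for $s=1$ is $\tanh^2(x/\sqrt2)$; compare
\cite[Corollary 1.3]{HZZ}. The argument in \cite{BDGQ} overlooks that the first
maximum point of $F$ in $[0,\rho]$ may be $0$. Every other assertion of the two
theorems is proved here, including symmetry in the borderline case.
\end{remark}

Let us compare the methods. In \cite{BDGQ}, uniqueness in dimension one is
deduced from \eqref{ell}, which requires a nonlocal energy, its expansion at
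the boundary and the Pohozaev identity of \cite{RS2}. Symmetry is then obtained
by trapping $u$ between two one-dimensional solutions, built from maximal
solutions in strips and in the half-space by means of two sliding arguments.

We work instead with the least and the greatest height, $X(t)$ and $Y(t)$, of
the level set $\{u=t\}$. At both heights the right-hand side of the equation
is the same number $f(t)$, so $f$ disappears on subtraction. We integrate the
difference over the levels where $Y-X>h$. By antisymmetry, what remains is the
integral of a positive function, and this forces $X=Y$. Neither maximal
solutions, nor the Pohozaev identity, nor any previous monotonicity theorem is
needed. Theorem \ref{T2} does not depend on \eqref{ell}, which reduces to a
Beta integral.

Several ideas are borrowed. Describing a monotone profile by its inverse, so
that a nonlocal energy becomes convex, goes back to Alberti and Bellettini
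\cite{AB}, and was used for uniqueness in \cite{Al,CCELM}. Our comparison is a
form of this convexity, applied to the two envelopes of a solution not yet
known to be monotone or one-dimensional. As in \cite{BDGQ}, lower bounds come
from sliding \cite{BN} the minimizers of \cite{CS}. The identity in Lemma
\ref{energy} plays the role of the energy in \cite{BDGQ}. To see that
$f(\rho)=0$ when $N=1$ we use moving planes in the direct form of \cite{CLL}.

Section \ref{S2} deals with existence, Section \ref{S3} with the level sets
and uniqueness, and Section \ref{S4} completes the proofs. The standard linear
facts (A1)--(A5) which we use are stated in the Appendix. From now on
$L=(-\Delta)^s$. Since only the values of $f$ in $[0,\rho]$ matter, we take $f$
bounded and globally Lipschitz, with constant $\Lambda>0$.

\section{Existence of solutions}\label{S2}

\subsection{Solutions in a ball}
Minimizing with a potential which is merely Lipschitz at $0$ lets us treat all
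signs of $f(0)$ together.

\begin{lemma}\label{ball}
Assume $f(\rho)=0$ and \eqref{F}, and let $M=\max_{[0,\rho]}|f|$. To each ball
$B\subset\R^N$ one can assign $\phi_B\in C(\R^N)$, vanishing outside $B$, in
such a way that:
\begin{enumerate}[\rm(a)]
\item $0\le\phi_B<\rho$, $|L\phi_B|\le M$ in $B$, and $L\phi_B=f(\phi_B)$ in
$\{\phi_B>0\}$;
\item $\phi_B\le\phi_{B'}$ if $B\subset B'$, $\phi_{B+p}=\phi_B(\cdot-p)$, and
$\phi_B$ is radial and nonincreasing about the centre of $B$;
\item $\max\phi_{B_R}\to\rho$ as $R\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G(t)=F(\min\{t^+,\rho\})$. This function is bounded, $M$-Lipschitz, and
$C^1$ in $(0,\infty)$. On the space $H^s_0(B)$ of functions in $H^s(\R^N)$
which vanish outside $B$, consider
\[
J(v)=\frac14\iint(v(x)-v(y))^2K(x-y)\,dx\,dy-\int G(v)\,dx.
\]
It is coercive and weakly lower semicontinuous, so its minimizers form a
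nonempty compact subset of $L^2(B)$. They take values in $[0,\rho]$, since
otherwise truncation would lower $J$. Let $\phi=\phi_B$ be a minimizer with the
largest integral.

(a) Letting $\eta\to0^\pm$ in $J(\phi+\eta\psi)\ge J(\phi)$ gives
$|\langle L\phi,\psi\rangle|\le M\|\psi\|_{L^1}$ for all $\psi\in H^s_0(B)$.
Thus $|L\phi|\le M$ in $B$, and $\phi$ is continuous by (A3). Variations
supported in $\{\phi>0\}$ give the equation there. If $\phi(x)=\rho$, then
$L\phi(x)>0=f(\rho)$, which is impossible.

(b) Let $B\subset B'$. The elementary inequality
\[
J(\max\{\phi_B,\phi_{B'}\})+J(\min\{\phi_B,\phi_{B'}\})\le J(\phi_B)+J(\phi_{B'})
\]
and the minimality of $\phi_B$ show that $\max\{\phi_B,\phi_{B'}\}$ is a
minimizer in $B'$. It equals $\phi_{B'}$, because its integral cannot be
larger. With $B=B'$ this proves that $\phi_B$ is uniquely determined, so it
commutes with translations. Symmetric decreasing rearrangement preserves
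$\int\phi$ and $\int G(\phi)$ and does not increase the $H^s$ seminorm
\cite[Theorem 9.2]{AL}. Hence it leaves $\phi_B$ unchanged.

(c) Fix $t\in(0,\rho)$, so that $\gamma:=\max_{[0,t]}F<F(\rho)$. Choose
$\psi\in C_c^\infty(B_1)$ equal to $\rho$ on so much of $B_1$ that
$\int G(\psi)>\gamma|B_1|$. For large $R$,
\[
J(\psi(\cdot/R))=CR^{N-2s}-R^N\int G(\psi)<-\gamma|B_R|.
\]
On the other hand $J(v)\ge-\gamma|B_R|$ if $0\le v\le t$. Therefore
$\max\phi_{B_R}>t$.
\end{proof}

\subsection{Solutions on the half-line}

\begin{lemma}\label{line}
If $f(\rho)=0$ and \eqref{F} holds, then $(P_1)$ has a positive nondecreasing
solution with supremum $\rho$.
\end{lemma}

\begin{proof}
By Lemma \ref{ball} and (A3), the functions $\phi_{(0,n)}$ increase, locally
uniformly in $\R$, to a function $U$ which vanishes in $(-\infty,0]$ and has
supremum $\rho$. For $h>0$ we have $\phi_{(0,n)}(\cdot-h)=\phi_{(h,n+h)}\le U$,
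so $U$ is nondecreasing. Thus $\{U>0\}=(b,\infty)$ for some $b\ge0$. The
equation passes to the limit in this interval, and $U(\cdot+b)$ is the required
solution.
\end{proof}

The borderline case will be reached through the nonlinearities
\[
f_\kappa(t)=f(t)+(\kappa-t)^+,\qquad 0<\kappa<\rho.
\]
If $f(\rho)=0$ and $f$ satisfies \eqref{Fs}, then $f_\kappa(\rho)=0$ and
$f_\kappa$ satisfies \eqref{F}.

\section{Uniqueness}\label{S3}

In this section $u$ is a positive solution of \eqref{PN} and $\rho=\sup u$.
For $0<t<\rho$ let
\[
X(t)=\inf\{x_N:\ u(x)\ge t\},\qquad Y(t)=\sup\{x_N:\ u(x)\le t\}.
\]
Both functions are nondecreasing, and $X>0$ because $u\le Cx_N^s$ in $\R^N_+$.
At this stage $Y$ may be infinite.

\subsection{An energy for the level sets}
Let $\mu=K(z)\,dz$, let $\mu_\e$ be its restriction to $\{|z|>\e\}$, and put
\[
m_\e=\mu_\e(\R^N),\qquad k_\e(r)=\mu_\e\{z_N>r\}\quad(r\in\R).
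\]
The function $k_\e$ is bounded and continuous, and $k_\e(r)+k_\e(-r)=m_\e$.
Hence, for any nondecreasing $Z:(0,\rho)\to\R$, the function
\[
\sigma_Z(t,\tau)=m_\e\mathbf 1_{\{\tau<t\}}-k_\e(Z(\tau)-Z(t))
\]
is bounded, and antisymmetric off the diagonal. For $A\subset(0,\rho)$ we write
$A^c=(0,\rho)\setminus A$.

\begin{lemma}\label{level}
Let $a>0$ and let $A\subset[a,\rho)$ be measurable. Then, as $\e\to0$,
\begin{equation}\label{low}
\int_A\int_{A^c}\sigma_X(t,\tau)\,d\tau\,dt\le\int_Af+o(1).
\end{equation}
If $Y$ is finite in $(0,\rho)$, then also
\begin{equation}\label{up}
\int_A\int_{A^c}\sigma_Y(t,\tau)\,d\tau\,dt\ge\int_Af-o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $t\in A$ and $u(x)=t$. Then $x_N\ge X(a)>0$. By \eqref{trunc} and the
layer-cake formula,
\begin{equation}\label{cake}
f(t)+o(1)=\int(u(x)-u(x+z))\,d\mu_\e(z)
=m_\e t-\int_0^\rho\mu_\e\{z:\ u(x+z)>\tau\}\,d\tau,
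\end{equation}
where $o(1)$ is uniform in $t$ and $x$. Moreover
\[
\{y_N>Y(\tau)\}\subset\{u>\tau\}\subset\{y_N\ge X(\tau)\}.
\]
By the second inclusion, the last integrand in \eqref{cake} is at most
$k_\e(X(\tau)-x_N)$. The intermediate value theorem on vertical lines gives
points of $\{u=t\}$ with $x_N\to X(t)$. Using them we obtain
\[
f(t)+o(1)\ge\int_0^\rho\sigma_X(t,\tau)\,d\tau.
\]
Integrate over $t\in A$. The square $A\times A$ contributes nothing, by
antisymmetry, and \eqref{low} follows. For \eqref{up}, use the first inclusion
and points of $\{u=t\}$ with $x_N\to Y(t)$.
\end{proof}

For $r\ge0$, $k_\e(r)$ increases as $\e\downarrow0$ to
$k(r)=\mu\{z_N>r\}=k(1)r^{-2s}$; see (A1).

\begin{lemma}\label{energy}
For every $a\in(0,\rho)$,
\begin{equation}\label{en}
F(\rho)-F(a)\ge\int_a^\rho\int_0^ak(X(t)-X(\tau))\,d\tau\,dt,
\end{equation}
with equality if $X\equiv Y$. Moreover, \eqref{Fs} holds.
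\end{lemma}

\begin{proof}
For $\tau<t$ we have $\sigma_X(t,\tau)=k_\e(X(t)-X(\tau))$. The first assertion
is therefore Lemma \ref{level} with $A=(a,\rho)$, together with monotone
convergence. It implies $F(a)<F(\rho)$.

If $f(0)\ge0$, then $Lu\ge-\Lambda u$, and Hopf's lemma (A4) gives
$X(t)\le Ct^{1/s}$ for small $t$. For small $a$, the right-hand side of
\eqref{en} is then at least $a^2k(X(2a))\ge c>0$, with $c$ independent of $a$.
Hence $F(\rho)>0$.
\end{proof}

\subsection{Lower bounds}
The next lemma is needed only in the borderline case.

\begin{lemma}\label{mass}
Assume $f(0)\ne0$ and let $h>0$. If $\kappa>0$ is small enough, then
\[
\int_{\{z\cdot e>0\}}(u(x+z)-\kappa)^+\,d\mu(z)>\kappa
\qquad\text{whenever }x_N\ge h\text{ and }|e|=1.
\]
\end{lemma}

\begin{proof}
Suppose this fails for some $\kappa_n\to0$, $x_n$ and $e_n\to e$. A subsequence
of $u(x_n+\cdot)$ converges to a function $v\ge0$ which solves $Lv=f(v)$ in
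$B_h$. By Fatou's lemma, $v=0$ in $\{z\cdot e>0\}$. Therefore
\[
f(0)=Lv(\lambda e)=-\int_{\{z\cdot e\le0\}}v(z)K(z-\lambda e)\,dz,
\qquad0<\lambda<h.
\]
The right-hand side is strictly increasing in $\lambda$ unless $v\equiv0$. So
$v\equiv0$ and $f(0)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{slide}
If $f(\rho)=0$, then $Y$ is finite in $(0,\rho)$ and $Y(t)\to0$ as $t\to0^+$.
\end{lemma}

\begin{proof}
Take $x_n$ with $u(x_n)\to\rho$. Their heights stay away from zero, so any
limit $v$ of $u(x_n+\cdot)$ satisfies $v\le v(0)=\rho$ and $Lv(0)=f(\rho)=0$.
Hence $v\equiv\rho$. It follows that $u(x_n+\cdot)\to\rho$ locally uniformly,
and that the heights of the $x_n$ tend to infinity.

Fix $h>0$. By Lemma \ref{energy}, either \eqref{F} holds, and we put $g=f$, or
we are in the borderline case, and we put $g=f_\kappa$ with $\kappa<\rho$ as in
Lemma \ref{mass}. Let $\phi=\phi_{B_R}$ be given by Lemma \ref{ball} for $g$,
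with $R$ large, and let $B_r=\{\phi>0\}$. We claim that
\begin{equation}\label{below}
\phi(\cdot-p)<u\ \text{ in }\overline{B_r(p)}
\qquad\text{for every }p\in P:=\{p_N\ge r+h\}.
\end{equation}
The set of $p\in P$ with this property is relatively open, and it contains
$x_n$ for large $n$. If it is not all of $P$, there is $p\in P$ such that
$\phi(\cdot-p)\le u$ in $\R^N$, with equality at some $x\in\overline{B_r(p)}$.
Since $x_N\ge h$ we have $u(x)>0$, so both equations hold at $x$. By (A5),
\begin{equation}\label{touch}
0<\int\big(u(x+z)-\phi(x+z-p)\big)\,d\mu(z)=g(u(x))-f(u(x)).
\end{equation}
This is absurd if $g=f$. If $g=f_\kappa$, the right-hand side is
$(\kappa-u(x))^+\le\kappa$, and its positivity gives $\phi(x-p)=u(x)<\kappa$.
Choose a unit vector $e$ with $x-p=|x-p|e$. As $\phi$ is radially
nonincreasing, $\phi(x+z-p)<\kappa$ for $z\cdot e>0$. Then \eqref{touch}
contradicts Lemma \ref{mass}, and \eqref{below} is proved.

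Given $x$, apply \eqref{below} with $p=(x_1,\dots,x_{N-1},\max\{x_N,r+h\})$.
We find
\[
u(x)\ge\phi(0)\ \text{ if }x_N\ge r+h,\qquad
u(x)\ge\phi((r-h)^+e_N)>0\ \text{ if }x_N\ge2h.
\]
The first bound shows that $Y$ is finite, because $\phi(0)\to\rho$ as
$R\to\infty$. The second shows that $Y(t)\le2h$ for small $t$.
\end{proof}

\subsection{Uniqueness of solutions with a given supremum}

\begin{theorem}\label{unique}
If $f(\rho)=0$, then \eqref{PN} has at most one positive solution with
supremum $\rho$. Such a solution depends only on $x_N$ and is strictly
increasing for $x_N>0$.
\end{theorem}

\begin{proof}
Let $u$ and $v$ be two such solutions, possibly equal. Let $X$ be associated
with $u$ and $Y$ with $v$. For $h>0$ put
\[
A=\{t\in(0,\rho):\ Y(t)-X(t)>h\}.
\]
By Lemma \ref{slide}, $Y$ is finite and $A\subset[a,\rho)$ for some $a>0$. If
$t\in A$ and $\tau\in A^c$, then $Y(\tau)-Y(t)<X(\tau)-X(t)$. So the slab
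\[
S(t,\tau)=\{z:\ Y(\tau)-Y(t)<z_N\le X(\tau)-X(t)\}
\]
has positive width, and $\sigma_X(t,\tau)-\sigma_Y(t,\tau)=\mu_\e(S(t,\tau))$.
Subtracting \eqref{up} for $v$ from \eqref{low} for $u$ gives
\[
\int_A\int_{A^c}\mu_\e(S(t,\tau))\,d\tau\,dt\le o(1).
\]
As $\e\downarrow0$ the integrand increases to $\mu(S(t,\tau))>0$. Hence
$A\times A^c$ is a null set, and since $A^c\supset(0,a)$ we get $|A|=0$. As $h$
is arbitrary, $Y\le X$ almost everywhere.

If $u(x)>v(y)$, choose $t\in(v(y),u(x))$ with $Y(t)\le X(t)$. Since $u>t$ near
$x$, we have $y_N\le Y(t)\le X(t)<x_N$. In other words,
\[
x_N\le y_N\quad\Longrightarrow\quad u(x)\le v(y).
\]
Taking $x=y$ and exchanging $u$ and $v$ gives uniqueness. Taking $u=v$ shows
that $u$ is a nondecreasing function of $x_N$ alone. Finally, if
$u(x+he_N)=u(x)$ for some $x\in\R^N_+$ and $h>0$, then (A5) gives
$u(\cdot+he_N)\equiv u$, which fails at the origin.
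\end{proof}

\section{Proof of the main results}\label{S4}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1: the conditions are necessary.} Let $u$ be a positive solution of
$(P_1)$ with supremum $\rho$. Lemma \ref{energy} gives \eqref{Fs}. It suffices
to show that $u$ is nondecreasing, for then $u(\cdot+n)\to\rho$ locally
uniformly, and so $f(\rho)=0$.

For $\lambda>0$ let $w_\lambda(x)=u(2\lambda-x)-u(x)$ and
$\theta(\lambda)=\min_{[0,\lambda]}w_\lambda\le0$. Suppose
$\theta=\theta(\lambda)<0$. Since $w_\lambda>0$ in $(-\infty,0]$, the number
$\theta$ is the minimum of $w_\lambda$ in $(-\infty,\lambda]$, and it is
attained at some $x\in(0,\lambda)$. As $w_\lambda$ is odd about $\lambda$,
\[
\Lambda|\theta|\ge-Lw_\lambda(x)=2|\theta|\,k(\lambda-x)
+\int_{-\infty}^\lambda(w_\lambda(y)-\theta)
\big[K(x-y)-K(2\lambda-x-y)\big]\,dy.
\]
The integrand is nonnegative, so $\lambda-x\ge d$, where $2k(d)=\Lambda$. For
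$\lambda\le T$ and $-2<y<-1$, the integrand is then at least
\[
u(2\lambda-y)\big[K(x-y)-K(x-y+2d)\big]\ge c(T)>0,
\]
whence $|\theta|\ge c(T)/\Lambda$. Thus the continuous function $\theta$
vanishes in $(0,d]$ and takes no value in $(-c(T)/\Lambda,0)$ on $(0,T]$, for
any $T$. Therefore $\theta\equiv0$, and $u$ is nondecreasing.

\smallskip
\emph{Step 2: existence and uniqueness.} Assume $f(\rho)=0$ and \eqref{Fs}.
Theorem \ref{unique} gives uniqueness and strict monotonicity, and Lemma
\ref{line} gives existence under \eqref{F}. In the borderline case, apply Lemma
\ref{line} to $f_\kappa$ and let $\kappa\to0$ along a subsequence. The limit is
a nondecreasing solution $U$ of $(P_1)$ with $0\le U\le\rho$, and $U\not\equiv0$
because $f(0)\ne0$. After a translation $U$ is a positive solution, so
$F(\sup U)\ge0$ by Lemma \ref{energy}. Since $F<0$ in $(0,\rho)$, we conclude
that $\sup U=\rho$.

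\smallskip
\emph{Step 3: the value of $\ell_0$.} For $u=u_\rho$ we have $X=Y=u^{-1}$, so
Lemma \ref{energy} reads
\begin{equation}\label{ham}
F(\rho)-F(u(r))=\int_r^\infty\int_0^ru'(x)u'(y)\,k(x-y)\,dy\,dx,\qquad r>0.
\end{equation}
The functions $v_r(x)=r^{-s}u(rx)$ satisfy $0\le v_r\le C|x|^s$ and
$Lv_r=r^sf(r^sv_r)$ in $(0,\infty)$, and $v_r\to\ell_0x^s$ there as $r\to0$.
By (A2) the convergence holds in $C^1_{\rm loc}(0,\infty)$. Hence
$q(r):=r^{1-s}u'(r)=v_r'(1)$ tends to $s\ell_0$, and $q$ is bounded in $(0,1]$.

The part of the integral in \eqref{ham} with $x>1$ is at most
$\rho\,u(r)k(1-r)$, which tends to zero. By scaling, the remaining part equals
\[
k(1)\int_1^{1/r}\int_0^1q(rx)q(ry)\frac{(xy)^{s-1}}{(x-y)^{2s}}\,dy\,dx.
\]
Dominated convergence gives $F(\rho)=s^2\ell_0^2\,k(1)\,I$, where, on
substituting $y=\xi x$,
\[
I=\int_1^\infty\int_0^1\frac{(xy)^{s-1}}{(x-y)^{2s}}\,dy\,dx
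=\int_0^1\xi^{s-1}(1-\xi)^{-2s}\log\frac1\xi\,d\xi<\infty.
\]
For $s<1/2$, differentiating Euler's Beta integral in its first argument and
using the reflection formula, we get
\[
I=\frac{\Gamma(s)\Gamma(1-2s)}{\Gamma(1-s)}
\left(\frac{\Gamma'(1-s)}{\Gamma(1-s)}-\frac{\Gamma'(s)}{\Gamma(s)}\right)
=\frac{\pi\,\Gamma(s)^2}{2\,\Gamma(2s)\sin\pi s}.
\]
The last expression and the $\xi$-integral are holomorphic in
$0<\operatorname{Re}s<1$, so they agree for all $s\in(0,1)$. By (A1),
$k(1)I=\Gamma(s)^2/2$. Thus $F(\rho)=\frac12\Gamma(1+s)^2\ell_0^2$, which is
\eqref{ell}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Lemma \ref{energy} gives \eqref{Fs}, and Theorem \ref{unique} gives
$u(x)=U(x_N)$. By (A1), $U$ is a positive solution of $(P_1)$ with supremum
$\rho$. By Theorem \ref{unique} with $N=1$, it is $u_\rho$.
\end{proof}

\appendix
\section{Facts from the linear theory}

\noindent\textbf{(A1)} \emph{The kernel.} The image of $\mu=K(z)\,dz$ under
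$z\mapsto z_N$ is $c(1,s)|r|^{-1-2s}dr$. Indeed, it is even and homogeneous,
and the constant is fixed by the normalization $\int(1-\cos z_N)\,d\mu=1$. So
$U(x_N)$ solves \eqref{PN} if and only if $U$ solves $(P_1)$. Since
$c(1,s)=\Gamma(1+2s)\sin(\pi s)/\pi$,
\[
k(r)=\mu\{z_N>r\}=\frac{\Gamma(2s)\sin\pi s}{\pi}\,r^{-2s},\qquad r>0.
\]

\noindent\textbf{(A2)} \emph{Interior regularity} (by iteration of the
estimates in \cite[Section 2]{Si} and \cite[Section 2]{RS1}). Let $g$ be
bounded and Lipschitz, and let $Lv=g(v)$ in $B_{2r}$ in the sense of
distributions. For each $\beta<1+2s$, the norm $\|v\|_{C^\beta(B_r)}$ is
bounded in terms of $N$, $s$, $\beta$, $r$, $\|g\|_{W^{1,\infty}}$,
$\|v\|_{L^\infty(B_{2r})}$ and $\int|v(y)|(1+|y|)^{-N-2s}dy$. When these are
finite, the equation holds pointwise in $B_r$.

\smallskip
\noindent\textbf{(A3)} \emph{Boundary regularity} (\cite{RS1}; local versions
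in \cite[Chapter 2]{FR}). Let $v\in C(\R^N)$ be bounded, vanish outside
$\R^N_+$, and satisfy $|Lv|\le M$ in $B_2(z)\cap\R^N_+$. Then
$\|v\|_{C^s(B_1(z))}\le C(N,s)(M+\|v\|_\infty)$, and $v/x_N^s$ is continuous up
to $\{x_N=0\}$ in $B_1(z)$. Also, if $B$ is a ball and $v\in H^s_0(B)$ is a weak
solution of $Lv=g\in L^\infty(B)$, then $v\in C^s(\R^N)$.

\smallskip
\noindent\textbf{(A4)} \emph{Hopf's lemma} \cite[Lemma 1.2]{GS}. Let $v\ge0$ be
bounded and continuous in $\R^N$, with $v>0$ and $Lv\ge-\Lambda v$ pointwise in
$\R^N_+$. Then $\liminf_{r\to0^+}v(re_N)/r^s>0$.

\smallskip
\noindent\textbf{(A5)} \emph{Contact points.} If $w\le v$ in $\R^N$,
$w(x)=v(x)$, and $Lv(x)$ and $Lw(x)$ exist, then by definition
\[
Lw(x)-Lv(x)=\int(v-w)(x+z)\,d\mu(z).
\]
For continuous functions this is positive unless $v\equiv w$.

\smallskip
We have used two consequences of (A2) and (A3). First, solutions of \eqref{PN}
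belong to $C^s(\R^N)$, with a bound depending only on $N$, $s$, $\|u\|_\infty$
and $\|f(u)\|_\infty$. Hence a bounded sequence of solutions, possibly
translated and with uniformly convergent nonlinearities, has a locally
uniformly convergent subsequence. The limit solves the limiting equation in the
limiting domain, in the sense of distributions and therefore pointwise.

Second, fix $\beta$ with $2s<\beta<\min\{2,1+2s\}$ and $\delta>0$. A solution
$u$ satisfies $|2u(x)-u(x+z)-u(x-z)|\le C|z|^\beta$ for $x_N\ge\delta$ and
$|z|\le\delta/2$. Consequently
\begin{equation}\label{trunc}
\sup_{x_N\ge\delta}\left|\,f(u(x))-\int(u(x)-u(x+z))\,d\mu_\e(z)\right|
\le C\e^{\beta-2s},\qquad 0<\e\le\delta/2.
\end{equation}

\begin{thebibliography}{99}

\bibitem{Al} G. Alberti, \emph{Some remarks about a notion of rearrangement},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 29 (2000), 457--472.

\bibitem{AB} G. Alberti and G. Bellettini, \emph{A nonlocal anisotropic model
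for phase transitions. I. The optimal profile problem}, Math. Ann. 310 (1998),
527--560.

\bibitem{AL} F. J. Almgren and E. H. Lieb, \emph{Symmetric decreasing
rearrangement is sometimes continuous}, J. Amer. Math. Soc. 2 (1989), 683--773.

\bibitem{BDGQ1} B. Barrios, L. Del Pezzo, J. Garc\'{\i}a-Meli\'an and A. Quaas,
\emph{Monotonicity of solutions for some nonlocal elliptic problems in
half-spaces}, Calc. Var. Partial Differential Equations 56 (2017), Paper 39.

\bibitem{BDGQ} B. Barrios, L. Del Pezzo, J. Garc\'{\i}a-Meli\'an and A. Quaas,
\emph{Symmetry results in the half space for a semi-linear fractional Laplace
equation through a one-dimensional analysis}, arXiv:1704.02597.

\bibitem{BGQ} B. Barrios, J. Garc\'{\i}a-Meli\'an and A. Quaas, \emph{A note on
the monotonicity of solutions for fractional equations in half-spaces}, Proc.
Amer. Math. Soc. 147 (2019), 3011--3019.

\bibitem{BCN} H. Berestycki, L. Caffarelli and L. Nirenberg, \emph{Symmetry for
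elliptic equations in a half space}, in Boundary value problems for partial
differential equations and applications, Masson, Paris, 1993, 27--42.

\bibitem{BGWW} H. Berestycki, C. Graham, J. Wei and K. Wu, \emph{Uniqueness and
stability for fractional semilinear equations}, arXiv:2612.45699.

\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{On the method of moving
planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{CCELM} E. A. Carlen, M. C. Carvalho, R. Esposito, J. L. Lebowitz and
R. Marra, \emph{Displacement convexity and minimal fronts at phase boundaries},
Arch. Ration. Mech. Anal. 194 (2009), 823--847.

\bibitem{CGW} W. Chen, Y. Guo and L. Wu, \emph{Monotonicity for the fractional
semi-linear problem in a half space}, arXiv:2603.14627.

\bibitem{CLL} W. Chen, C. Li and Y. Li, \emph{A direct method of moving planes
for the fractional Laplacian}, Adv. Math. 308 (2017), 404--437.

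\bibitem{CS} Ph. Cl\'ement and G. Sweers, \emph{Existence and multiplicity
results for a semilinear elliptic eigenvalue problem}, Ann. Scuola Norm. Sup.
Pisa Cl. Sci. (4) 14 (1987), 97--121.

\bibitem{DSV} S. Dipierro, N. Soave and E. Valdinoci, \emph{On fractional
elliptic equations in Lipschitz sets and epigraphs: regularity, monotonicity
and rigidity results}, Math. Ann. 369 (2017), 1283--1326.

\bibitem{FR} X. Fern\'andez-Real and X. Ros-Oton, \emph{Integro-differential
elliptic equations}, Progress in Mathematics 350, Birkh\"auser, 2024.

\bibitem{GS} A. Greco and R. Servadei, \emph{Hopf's lemma and constrained radial
symmetry for the fractional Laplacian}, Math. Res. Lett. 23 (2016), 863--885.

\bibitem{HZZ} L.-H. Huang, Y. Zhou and W. Zou, \emph{Classification of bounded
nonnegative solutions to semilinear elliptic equations in a half-space},
arXiv:2612.39144.

\bibitem{QWW} Z. Qian, S. Wang and J. Wei, \emph{On nonnegative solutions of
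semilinear elliptic equations in half spaces}, arXiv:2612.35068.

\bibitem{RS1} X. Ros-Oton and J. Serra, \emph{The Dirichlet problem for the
fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. 101
(2014), 275--302.

\bibitem{RS2} X. Ros-Oton and J. Serra, \emph{The Pohozaev identity for the
fractional Laplacian}, Arch. Ration. Mech. Anal. 213 (2014), 587--628.

\bibitem{Si} L. Silvestre, \emph{Regularity of the obstacle problem for a
fractional power of the Laplace operator}, Comm. Pure Appl. Math. 60 (2007),
67--112.

\end{thebibliography}

\end{document}
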